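\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[cm,headings]{fullpage}
\DeclareMathOperator{\codim}{codim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\title{The size of few-triangle sets in high-dimensional Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A finite noncollinear set in $\mathbb{R}^d$ is a $t$-triangle set if the triangles it spans fall into at most $t$ congruence classes. The largest size of such a set in high dimensions was known for $t\leq2$. We prove that for fixed $t$ and large $d$ it is $d^{\Theta(t^{1/3})}$, with an exponent between $(12t)^{1/3}-4$ and $(18t)^{1/3}$, and we find the exact exponent for fourteen new values of $t$. We also determine, up to a factor depending only on $k$, the least number of noncongruent simplices with $k$ vertices spanned by $n$ points of $\mathbb{R}^d$, for every $n\leq 2^d$. The proofs rest on the fact that the Gram matrices drawn from a large spherical few-distance set satisfy no polynomial equation of low degree.
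\end{abstract}
\maketitle

\section{Introduction}
Let $k\geq3$ be an integer, and put $K:=\binom k2$. By a simplex we mean a set of $k$ affinely independent points, and for a finite set $\mathcal{X}\subset\mathbb{R}^d$ we write $t_k(\mathcal{X})$ for the number of congruence classes of simplices contained in $\mathcal{X}$. We call $\mathcal{X}$ a $t$-triangle set if $1\leq t_3(\mathcal{X})\leq t$. Let $F_k(d,t)$ be the largest size of a set $\mathcal{X}\subset\mathbb{R}^d$ with $1\leq t_k(\mathcal{X})\leq t$. Conversely, let $T_k(d,n)$ be the least positive value of $t_k(\mathcal{X})$ over the $n$-element sets $\mathcal{X}\subset\mathbb{R}^d$. A set is spherical if it consists of unit vectors.

The problem of finding the largest $t$-triangle sets was posed in the plane by Epstein, Lott, Miller and Palsson \cite{ELMP}, as an analogue of a question of Erd\H{o}s and Fishburn \cite{EF} on few-distance sets. In higher dimensions two cases have been solved. For $d\geq3$ we have $F_3(d,1)=d+1$ by Brenner, Depret-Guillaume, Palsson and Stuckey \cite{one}, and $F_3(d,2)=2d$ by Brenner, Depret-Guillaume, Palsson and Senger \cite{two}. These values are attained by the regular simplex and by the cross-polytope. At the other end of the range of parameters, where $d=2$ and $n$ is large, the number of triangles is at least of order $n^2$, see \cite{Rud}.

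For distances the high-dimensional picture is classical. By a theorem of Bannai, Bannai and Stanton \cite{BBS} and of Blokhuis \cite{Blo}, a set in $\mathbb{R}^d$ with $s$ distances has at most $\binom{d+s}{s}$ points, and the order $d^s$ is correct. A $t$-triangle set has at most $3t$ distances, and therefore
\begin{equation}\label{eq:old}
F_3(d,t)\leq\binom{d+3t}{3t}.
\end{equation}
As far as we know, no bound with an exponent sublinear in $t$ has been proved, and the order of growth of $F_3(d,t)$ in $d$ has not been determined for any $t\geq3$.

In this paper we show that the correct exponent is of order $t^{1/3}$. More precisely, for $m\geq1$ let
\begin{equation}\label{eq:LU}
L(m):=\left\lceil\frac{m(m^2+9m+2)}{18}\right\rceil,\qquad
U(m):=\sum_{c=1}^m\left(\left\lfloor\frac{(c+2)^2}{4}\right\rfloor-1\right).
\end{equation}
We prove that $F_3(d,t)\geq\binom{d+1}{m}$ if $t\geq U(m)$, and that $F_3(d,t)=O_t(d^m)$ if $t<L(m+1)$ (Theorem~\ref{thm:tri}). The two resulting exponents differ asymptotically by a factor of $(3/2)^{1/3}<1.15$, and they agree for fourteen values of $t$ between $4$ and $44$ (Corollary~\ref{cor:tri}). Our second result covers all $k$ and is uniform in the other parameters: if $d\geq k-1$ and $k\leq n\leq2^d$, then
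\begin{equation}\label{eq:T}
T_k(d,n)=\Theta_k\big((1+\lambda)^{K}\big),\quad\text{where}\quad\lambda=\lambda(d,n):=\frac{\log n}{\log(2d/\log n)}
\end{equation}
(Theorem~\ref{thm:T}). All logarithms are to base $2$.

The proofs are algebraic. A congruence class of simplices on a sphere is described by a Gram matrix, so a set with few classes satisfies a low-degree polynomial equation in the entries of its $k\times k$ Gram matrices. We show that a large few-distance set satisfies no such equation (Theorem~\ref{thm:main}). The argument starts from the polynomial method of Koornwinder \cite{Koo} and of Delsarte, Goethals and Seidel \cite{DGS}, and it uses the positivity of a sum of squares, as do \cite{BBS} and \cite{Blo}. Leading forms, ideal quotients and monomial orders are standard tools, for which we refer to \cite{CLO}. Finding a nonzero value of a polynomial from one of its leading monomials is familiar from the Combinatorial Nullstellensatz \cite{Alon}. No result from these works is assumed below.

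Section~\ref{sec:con} contains the constructions. In Section~\ref{sec:sph} we study the Gram matrices of spherical sets, and in Section~\ref{sec:gen} we derive the bounds for arbitrary sets. Table~\ref{tab} lists the first values of the two functions in \eqref{eq:LU}.

\begin{table}[htbp]
\begin{tabular}{crrrrrrrr}
\hline
$m$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8\\
\hline
$L(m)$ & 1 & 3 & 7 & 12 & 20 & 31 & 45 & 62\\
$U(m)$ & 1 & 4 & 9 & 17 & 28 & 43 & 62 & 86\\
\hline
\end{tabular}
\caption{Numbers of triangles that are necessary ($L$) and sufficient ($U$) for sets of order $d^m$}
\label{tab}
\end{table}

\section{Constructions of few-triangle sets}\label{sec:con}
Both constructions are standard few-distance sets, and we only need to count their simplices.

\begin{lemma}\label{lem:johnson}
Let $1\leq m\leq d$ and $d\geq k-1$. There is a set $\mathcal{X}\subset\mathbb{R}^d$ of $\binom{d+1}{m}$ points with $1\leq t_k(\mathcal{X})\leq m^K$ and $1\leq t_3(\mathcal{X})\leq U(m)$.
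\end{lemma}
\begin{proof}
Take the vectors in $\{0,1\}^{d+1}$ with exactly $m$ ones. Their affine hull has dimension $d$, so they contain a simplex. Every squared distance is of the form $2a$ with $a\in\{1,\dots,m\}$, which gives the first bound.

Squared distances between these vectors are Hamming distances, so they obey the triangle inequality. A triangle is thus described by integers $1\leq a\leq b\leq c\leq m$ with $a+b\geq c$. For given $c$ the number of pairs $(a,b)$ is
\[\sum_{b=\lceil c/2\rceil}^{c}(2b-c+1)-1=\left\lfloor\frac{(c+2)^2}{4}\right\rfloor-1,\]
where the subtracted term accounts for $(a,b)=(0,c)$. Summing over $c$ gives $U(m)$.
\end{proof}

\begin{lemma}\label{lem:ball}
If $d\geq k-1$ and $k\leq n\leq2^d$, then $T_k(d,n)\leq(4\lambda+2)^K$, with $\lambda$ as in \eqref{eq:T}.
\end{lemma}
\begin{proof}
Order $\{0,1\}^d$ by increasing weight and take the first $n$ vectors. These include the origin and $k-1$ unit vectors, which form a simplex. If $j+1$ is the largest weight used, then all squared distances lie in $\{1,\dots,2j+2\}$, so it is enough to show that $j\leq2\lambda$.

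We may assume that $j\geq1$. All vectors of weight at most $j$ are used, so $n\geq2^j$ and $n\geq\binom dj\geq(d/j)^j$. The first inequality gives $j\leq\log n$, and the second then gives $j\log(d/\log n)\leq\log n$. Adding these we get $j\log(2d/\log n)\leq2\log n$.
\end{proof}

\section{Spherical sets and their Gram matrices}\label{sec:sph}
The Gram matrix of unit vectors $y_1,\dots,y_k$ is determined by its $K$ entries above the diagonal. If $Q$ is a real polynomial in the variables $g_{ij}$, $1\leq i<j\leq k$, then we write $Q[y_1,\dots,y_k]$ for its value at $g_{ij}=\langle y_i,y_j\rangle$. Given $Q\neq0$ and a large spherical set $\mathcal{X}$, we look for points of $\mathcal{X}$ with $Q[y_1,\dots,y_k]\neq0$. We choose them one at a time, and we measure the freedom that remains after each choice by the codimension of an ideal.

Let $S:=\mathbb{R}[x_1,\dots,x_d]$, and let $S_j$ be its space of homogeneous polynomials of degree $j$. The polynomials of degree at most $e$ form a space of dimension
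\[B(e):=\binom{d+e}{e}\leq(d+1)^e,\]
and we put $B(-1):=0$. For $y\in\mathbb{R}^d$ let $\hat y\in S_1$ be the linear form $x\mapsto\langle y,x\rangle$. For an ideal $I\subseteq S$ and $f\in S$ we write $\codim I:=\dim_{\mathbb{R}}S/I$ and $(I:f):=\{g\in S\colon fg\in I\}$.

\subsection{The ideal of leading forms}
Let $\mathcal{Z}\subset\mathbb{R}^d$ be finite. Let $I(\mathcal{Z})_j$ be the space of those $f\in S_j$ which agree on $\mathcal{Z}$ with a polynomial of degree less than $j$. Here the zero polynomial has degree $-\infty$. Then $I(\mathcal{Z}):=\bigoplus_{j\geq0}I(\mathcal{Z})_j$ is a homogeneous ideal, and $I(\emptyset)=S$. The first lemma is the usual polynomial bound \cite{DGS}, \cite{Koo} in this language.

\begin{lemma}\label{lem:hilbert}
Let $\mathcal{Z}$ be a spherical set with at most $s$ distances. Then $\codim I(\mathcal{Z})=|\mathcal{Z}|$, and $S_j\subseteq I(\mathcal{Z})$ for every $j>s$. In particular, $|\mathcal{Z}|\leq B(s)$.
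\end{lemma}
\begin{proof}
Let $V_j$ be the space of functions on $\mathcal{Z}$ given by polynomials of degree at most $j$, with $V_{-1}=0$. The natural map $S_j\to V_j/V_{j-1}$ is onto, and its kernel is $I(\mathcal{Z})_j$. For $y\in\mathcal{Z}$ consider $\prod_a(\hat y-a)$, where $a$ runs over the inner products of distinct points of $\mathcal{Z}$. This polynomial has degree at most $s$, and $y$ is the only point of $\mathcal{Z}$ where it is nonzero. Hence $V_s$ consists of all functions on $\mathcal{Z}$, and the claims follow.
\end{proof}

The next lemma is where we use that the ground field is real.

\begin{lemma}\label{lem:powers}
For every finite $\mathcal{Z}\subset\mathbb{R}^d$ and $e\geq0$, the space $S_e$ is spanned by $I(\mathcal{Z})_e$ and the powers $\hat y^e$, $y\in\mathcal{Z}$.
\end{lemma}
\begin{proof}
Equip $S_e$ with the inner product in which the monomials are orthogonal and $x^\mu$ has squared norm $\mu_1!\cdots\mu_d!/e!$. By the multinomial theorem, the inner product of $f\in S_e$ with $\hat y^e$ is $f(y)$. A form orthogonal to all the given powers therefore vanishes on $\mathcal{Z}$, and so it belongs to $I(\mathcal{Z})_e$. Since the inner product is positive definite, the span of the powers and its orthogonal complement together span $S_e$.
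\end{proof}

\begin{lemma}\label{lem:support}
Let $\mathcal{X}\subset\mathbb{R}^d$ be finite, let $f\in S_n$, and let $F\in S$ satisfy $\deg(F-f)<n$. If $\mathcal{Z}:=\{y\in\mathcal{X}\colon F(y)\neq0\}$, then $I(\mathcal{Z})\subseteq(I(\mathcal{X}):f)$.
\end{lemma}
\begin{proof}
Let $g\in I(\mathcal{Z})_j$. There is a polynomial $G$ which vanishes on $\mathcal{Z}$ and satisfies $\deg(G-g)<j$. Then $FG$ vanishes on $\mathcal{X}$ and $\deg(FG-fg)<n+j$. Hence $fg\in I(\mathcal{X})_{n+j}$.
\end{proof}

\subsection{Fixing a point}
For a homogeneous ideal $I$, a point $y$ and an integer $e\geq0$ we define
\[I[y,e]:=(I:\hat y^e)+\hat yS.\]
This is a homogeneous ideal containing $I$. We need two properties of this operation. The first is that a good choice of $y$ keeps the codimension large.

\begin{lemma}\label{lem:step}
Let $\mathcal{Z}$ be finite, and let $I$ be a homogeneous ideal which contains $I(\mathcal{Z})$ and every $S_j$ with $j>s$. If $e\geq0$ and $\codim I>B(e-1)$, then there is a point $y\in\mathcal{Z}$ with
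\[\codim I[y,e]\geq\frac{\codim I-B(e-1)}{(s+1)B(e)}.\]
\end{lemma}
\begin{proof}
Let $R:=S/I$, and let $R_{\geq e}$ be the sum of its components of degree at least $e$. Then $\dim R_{\geq e}\geq\codim I-B(e-1)>0$. The ideal $R_{\geq e}$ is generated by $R_e$. By Lemma~\ref{lem:powers}, the space $R_e$ has a basis consisting of at most $B(e)$ powers $\hat y^e$ with $y\in\mathcal{Z}$. Hence $R_{\geq e}$ is a sum of at most $B(e)$ spaces $\hat y^eR$, and one of these satisfies
\[\dim\hat y^eR\geq\frac{\codim I-B(e-1)}{B(e)}.\]
Consider the chain $\hat y^eR\supseteq\hat y^{e+1}R\supseteq\dots\supseteq\hat y^{e+s+1}R=0$. Multiplication by a power of $\hat y$ maps its first quotient onto each of the others, so
\[\dim\hat y^eR\leq(s+1)\dim(\hat y^eR/\hat y^{e+1}R).\]
Finally, $g\mapsto\hat y^eg$ maps $S$ onto $\hat y^eR/\hat y^{e+1}R$. A polynomial $g$ lies in the kernel if and only if $\hat y^e(g-\hat yh)\in I$ for some $h\in S$, that is, if and only if $g\in I[y,e]$. Thus the first quotient has dimension $\codim I[y,e]$.
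\end{proof}

The second property is that the resulting ideals account for many polynomials at once. This allows us to fix a point before we know the conditions that the later points have to meet.

\begin{lemma}\label{lem:lex}
Let $l\geq0$, let $I_0$ be a homogeneous ideal, and let $I_i:=I_{i-1}[y_i,e_i]$ for $i\in\{1,\dots,l\}$. Let $p\in\mathbb{R}[z_1,\dots,z_l]$ be nonzero, and suppose that its lexicographically smallest exponent vector $(\alpha_1,\dots,\alpha_l)$ satisfies $\alpha_i\leq e_i$ for every $i$. Then $(I_0:p(\hat y_1,\dots,\hat y_l))\subseteq I_l$.
\end{lemma}
\begin{proof}
We use induction on $l$. If $l=0$, then $p$ is a nonzero constant and there is nothing to prove. Otherwise write $p=z_1^{\alpha_1}(q+z_1r)$, where $q\in\mathbb{R}[z_2,\dots,z_l]$ is nonzero and has smallest exponent vector $(\alpha_2,\dots,\alpha_l)$. We keep the letters $p,q,r$ for the results of substituting $\hat y_i$ for $z_i$. If $gp\in I_0$, then
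\[g(q+\hat y_1r)\in(I_0:\hat y_1^{\alpha_1})\subseteq(I_0:\hat y_1^{e_1}),\]
and hence $gq\in I_1$. The induction hypothesis, applied to $I_1$ and $q$, gives $g\in I_l$.
\end{proof}

\subsection{Results}
For a monomial $\prod_{i<j}g_{ij}^{\alpha_{ij}}$ we put $e_i(\alpha):=\max_{j>i}\alpha_{ij}$ for $i\in\{1,\dots,k-1\}$, and we call $e_1(\alpha)+\dots+e_{k-1}(\alpha)$ its weight.

\begin{theorem}\label{thm:main}
Let $\mathcal{X}\subset\mathbb{R}^d$ be a spherical set with at most $s$ distances, and let $Q$ be a nonzero polynomial such that $Q[y_1,\dots,y_k]=0$ for all, not necessarily distinct, $y_1,\dots,y_k\in\mathcal{X}$. Then $Q$ has a monomial, with exponents $\alpha$, for which
\begin{equation}\label{eq:main}
|\mathcal{X}|\leq\sum_{i=1}^{k-1}(s+1)^{i-1}B(e_i(\alpha)-1)\prod_{l<i}B(e_l(\alpha)).
\end{equation}
\end{theorem}
\begin{proof}
We first select the monomial. Put $Q_k:=Q$. For $j=k,k-1,\dots,2$, regard $Q_j$ as a polynomial in $g_{1j},\dots,g_{j-1,j}$ whose coefficients are polynomials in the variables $g_{ab}$ with $a<b<j$. Among its terms of the highest total degree, take the one with the lexicographically smallest exponent vector. Call this vector $(\alpha_{1j},\dots,\alpha_{j-1,j})$, and call the coefficient $Q_{j-1}$. The process ends with a nonzero constant $Q_1$, which is the coefficient of $\prod g_{ij}^{\alpha_{ij}}$ in $Q$.

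Write $e_i:=e_i(\alpha)$, and define
\[N_{k-1}:=0,\qquad N_{j-1}:=B(e_j-1)+(s+1)B(e_j)N_j\quad\text{for } j\in\{1,\dots,k-1\}.\]
The right-hand side of \eqref{eq:main} is $N_0$. Suppose that $|\mathcal{X}|>N_0$, and let $I_0:=I(\mathcal{X})$. By Lemma~\ref{lem:hilbert} we have $\codim I_0>N_0$, and $I_0$ contains all forms of degree greater than $s$. We choose $y_1,\dots,y_k\in\mathcal{X}$ in turn, so that
\begin{enumerate}
\item[(a)] $Q_j[y_1,\dots,y_j]\neq0$ for every $j\leq k$;
\item[(b)] the ideal $I_j:=I_{j-1}[y_j,e_j]$ has codimension greater than $N_j$ for every $j\leq k-1$.
\end{enumerate}
Property (a) for $j=k$ will contradict the assumption on $Q$.

Assume that $y_1,\dots,y_{j-1}$ have been chosen. Substitute their inner products into $Q_j$, and write $z_i$ for $g_{ij}$. This gives a polynomial $P\in\mathbb{R}[z_1,\dots,z_{j-1}]$ of degree at most $n:=\alpha_{1j}+\dots+\alpha_{j-1,j}$. Let $p$ be its homogeneous part of degree $n$. If $j=1$, then $p=Q_1\neq0$. If $j\geq2$, then the coefficient of $\prod_iz_i^{\alpha_{ij}}$ in $p$ is $Q_{j-1}[y_1,\dots,y_{j-1}]$, which is nonzero by (a). So $(\alpha_{1j},\dots,\alpha_{j-1,j})$ is the smallest exponent vector of $p$. Put
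\[F:=P(\hat y_1,\dots,\hat y_{j-1}),\qquad f:=p(\hat y_1,\dots,\hat y_{j-1}),\qquad\mathcal{Z}:=\{y\in\mathcal{X}\colon F(y)\neq0\}.\]
Since $F(y)=Q_j[y_1,\dots,y_{j-1},y]$, every choice $y_j\in\mathcal{Z}$ satisfies (a). We have $f\in S_n$, $\deg(F-f)<n$ and $\alpha_{ij}\leq e_i$, so Lemmas~\ref{lem:support} and \ref{lem:lex} give
\[I(\mathcal{Z})\subseteq(I_0:f)\subseteq I_{j-1}.\]
As $\codim I_{j-1}>N_{j-1}\geq0$, we have $I(\mathcal{Z})\neq S$, and therefore $\mathcal{Z}$ is not empty. If $j=k$, we take any $y_k\in\mathcal{Z}$. If $j<k$, then $\codim I_{j-1}>N_{j-1}\geq B(e_j-1)$, and Lemma~\ref{lem:step} provides $y_j\in\mathcal{Z}$ with
\[\codim I_j>\frac{N_{j-1}-B(e_j-1)}{(s+1)B(e_j)}=N_j.\]
This is (b), and the construction is complete.
\end{proof}

\begin{corollary}\label{cor:gram}
Let $m\geq1$, and let $\mathcal{X}\subset\mathbb{R}^d$ be a spherical set with at most $s$ distances and with more than $(k-1)(s+1)^{k-2}(d+1)^{m-1}$ points. Then the number of distinct Gram matrices of tuples in $\mathcal{X}^k$ is at least the number of monomials of weight at most $m$. For $k=3$ this number is $1^2+2^2+\dots+(m+1)^2$.
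\end{corollary}
\begin{proof}
If there were fewer Gram matrices, then some nonzero linear combination $Q$ of these monomials would vanish on all of them. In \eqref{eq:main}, the terms with $e_i(\alpha)=0$ are zero, and each of the others is at most $(s+1)^{k-2}(d+1)^{m-1}$. This contradicts the assumption on $|\mathcal{X}|$. For $k=3$ the weight is $\max(\alpha_{12},\alpha_{13})+\alpha_{23}$, so each $\alpha_{23}\in\{0,\dots,m\}$ leaves $(m-\alpha_{23}+1)^2$ choices.
\end{proof}

\begin{rem}
The dependence on $s$ in Theorem~\ref{thm:main} cannot be dropped. The determinant of the $3\times3$ Gram matrix vanishes on every regular polygon inscribed in the unit circle.
\end{rem}

\section{General few-triangle sets}\label{sec:gen}
A set with few simplices has a large part on a sphere centered at one of its own points.

\begin{lemma}\label{lem:sphere}
Let $\mathcal{X}\subset\mathbb{R}^d$ satisfy $1\leq t_k(\mathcal{X})\leq t$. Then $\mathcal{X}$ has at most $Kt$ distances. After a similarity transformation, $\mathcal{X}$ contains the origin and a spherical set $\mathcal{Y}$ with $|\mathcal{Y}|\geq(|\mathcal{X}|-1)/(2Kt)$ in which no two points are opposite.
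\end{lemma}
\begin{proof}
The affine hull of $\mathcal{X}$ has dimension at least $k-1$. Hence every pair of points extends to a simplex in $\mathcal{X}$, which proves the first claim. Move one of the points to the origin, and scale so that the most frequent norm among the others is $1$. From the resulting unit vectors, discard one member of each opposite pair.
\end{proof}

A scalene triangle accounts for six Gram matrices, and an isosceles one for at most three. So in the case $k=3$ we gain by counting the isosceles triangles separately. These include the equilateral ones.

\begin{lemma}\label{lem:isos}
Let $m\geq2$, and let $\mathcal{Y}\subset\mathbb{R}^d$ be a spherical set with exactly $s$ distances, in which no two points are opposite. If $|\mathcal{Y}|>(s+1)(d+1)^{m-1}$, then $\mathcal{Y}\cup\{0\}$ spans at least $s+\binom m2$ pairwise noncongruent isosceles triangles.
\end{lemma}
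\begin{proof}
No three points of $\mathcal{Y}\cup\{0\}$ are collinear, and the congruence class of an isosceles triangle determines the lengths of its legs and of its base. The triangles with apex $0$ give $s$ classes with legs of length $r_0:=1$. For each $j\in\{1,\dots,m-1\}$ in turn we find a length $r_j\notin\{r_0,\dots,r_{j-1}\}$ which is the leg of at least $m-j$ classes. This will prove the lemma.

Join two points of $\mathcal{Y}$ if their distance is not among $r_0,\dots,r_{j-1}$. By Lemma~\ref{lem:hilbert}, an independent set of this graph has at most $B(j)$ points. Its maximum degree $\Delta$ therefore satisfies
\[\Delta\geq\frac{|\mathcal{Y}|}{B(j)}-1>(s+1)(d+1)^{m-j-1}-1\geq sB(m-j-1).\]
So some point $y$ has more than $B(m-j-1)$ neighbors at one and the same distance $r_j$. By Lemma~\ref{lem:hilbert} again, these neighbors determine at least $m-j$ distances. Each of them is the base of a triangle with apex $y$ and legs of length $r_j$.
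\end{proof}

\subsection{Results}
We begin with triangles. Recall the functions $L$ and $U$ from \eqref{eq:LU}.

\begin{theorem}\label{thm:tri}
Let $d\geq2$ and $m,t\geq1$ be integers. If $t\geq U(m)$, then $F_3(d,t)\geq\binom{d+1}{m}$. If $t<L(m+1)$, then
\[F_3(d,t)\leq1+12t(3t+1)(d+1)^m.\]
\end{theorem}
\begin{proof}
The first claim is Lemma~\ref{lem:johnson} if $m\leq d$, and it is trivial otherwise. For the second claim put $M:=m+1$, and let $\mathcal{X}$ be a $t$-triangle set with more than $1+12t(3t+1)(d+1)^{M-1}$ points. We must show that $t\geq L(M)$.

Let $\mathcal{Y}$ be the set given by Lemma~\ref{lem:sphere}, and let $s\leq3t$ be the number of its distances. Then $|\mathcal{Y}|>2(s+1)(d+1)^{M-1}$. By Lemma~\ref{lem:isos}, the number $w$ of classes of isosceles triangles in $\mathcal{X}$ is at least $s+\binom M2$.

We now count the Gram matrices of triples in $\mathcal{Y}^3$. Constant triples give one matrix, and triples with exactly two distinct entries give $3s$ matrices. Every other triple is a triangle of $\mathcal{X}$, so these give at most $3w+6(t-w)$ matrices. Corollary~\ref{cor:gram} yields
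\[\frac{(M+1)(M+2)(2M+3)}{6}\leq1+3s+6t-3w\leq1+6t-3\binom M2.\]
This simplifies to $18t\geq M(M^2+9M+2)$, as required.
\end{proof}

\begin{corollary}\label{cor:tri}
For every $t\geq1$ we have
\[(12t)^{1/3}-4\leq\liminf_{d\to\infty}\frac{\log F_3(d,t)}{\log d}\leq\limsup_{d\to\infty}\frac{\log F_3(d,t)}{\log d}\leq(18t)^{1/3}.\]
Moreover, the order of growth of $F_3(d,t)$ is exactly $d^2$ for $t\in\{4,5,6\}$, $d^3$ for $t\in\{9,10,11\}$, $d^4$ for $t\in\{17,18,19\}$, $d^5$ for $t\in\{28,29,30\}$, and $d^6$ for $t\in\{43,44\}$.
\end{corollary}
\begin{proof}
We have $U(m)\leq(m+3)^3/12$ and $L(m)\geq m^3/18$. For the upper bound, apply Theorem~\ref{thm:tri} with $m=\lfloor(18t)^{1/3}\rfloor$. For the lower bound, apply it with $m=\lfloor(12t)^{1/3}\rfloor-3$; if this number is not positive, there is nothing to prove. In the listed cases Table~\ref{tab} shows that $U(m)\leq t<L(m+1)$ for the stated exponent $m$.
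\end{proof}

We turn to simplices with an arbitrary number $k\geq3$ of vertices.

\begin{proposition}\label{prop:F}
Let $t\geq1$ and $d\geq k-1$, and put $E:=\lfloor(k!\,t)^{1/K}\rfloor+2$. Then
\[F_k(d,t)\leq2k(Kt+1)^{k-1}\binom{d+E}{E}^{k-1}.\]
\end{proposition}
\begin{proof}
Let $1\leq t_k(\mathcal{X})\leq t$, and let $\mathcal{Y}$ be the set given by Lemma~\ref{lem:sphere}. A linearly independent tuple in $\mathcal{Y}^k$ is an ordered simplex, so these tuples have at most $k!\,t$ distinct Gram matrices. There are $(E-1)^K>k!\,t$ monomials of degree at most $E-2$ in each variable. Hence some nonzero linear combination $Q_0$ of them vanishes on all these matrices.

Let $G$ be the symmetric $k\times k$ matrix with unit diagonal and entries $g_{ij}$ above it. Its determinant is a nonzero polynomial of degree at most $2$ in each variable, and it vanishes on the linearly dependent tuples. Thus $Q:=Q_0\det G$ is nonzero, has degree at most $E$ in each variable, and vanishes on all of $\mathcal{Y}^k$. Theorem~\ref{thm:main} gives
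\[|\mathcal{Y}|\leq(k-1)(Kt+1)^{k-2}B(E)^{k-1},\]
and the claim follows from $|\mathcal{X}|\leq1+2Kt|\mathcal{Y}|$.
\end{proof}

Together with Lemma~\ref{lem:johnson}, this shows that $F_k(d,t)=d^{\Theta_k(t^{1/K})}$ for fixed $t$ and large $d$. The bound remains effective when $t$ grows with $d$.

\begin{theorem}\label{thm:T}
For every $k\geq3$ there is a constant $c_k>0$ such that, whenever $d\geq k-1$ and $k\leq n\leq2^d$,
\[c_k\left(1+\frac{\log n}{\log(2d/\log n)}\right)^{\binom k2}\leq T_k(d,n)\leq\left(2+\frac{4\log n}{\log(2d/\log n)}\right)^{\binom k2}.\]
\end{theorem}
\begin{proof}
The upper bound is Lemma~\ref{lem:ball}. For the lower bound let $t:=T_k(d,n)$, and let $E$ be as in Proposition~\ref{prop:F}. Since $1\leq E\leq3(k!\,t)^{1/K}$, it suffices to prove that $\lambda=O_k(E)$.

We have $Kt+1\leq E^K$ and $\binom{d+E}{E}\leq(3+3d/E)^E$. Taking logarithms in Proposition~\ref{prop:F}, we find a constant $c\geq1$, depending only on $k$, such that
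\[\log n\leq cE\log(2+d/E).\]
Put $x:=(\log n)/E$ and $\rho:=d/\log n$. Then $\rho\geq1$, so $\log(2\rho)\geq1$, and $\lambda/E=x/\log(2\rho)$. If $x\leq1$, then $\lambda\leq E$. Otherwise
\[x\leq c\log(2+\rho x)\leq c\log(2\rho)+c\log(2x)\leq c\log(2\rho)+2c\sqrt x.\]
It follows that $x\leq2c\log(2\rho)$ or $x\leq16c^2$. In both cases $\lambda\leq16c^2E$.
\end{proof}

Two questions on triangles remain open. We do not know the order of growth of $F_3(d,3)$, which lies between $d$ and $d^2$ by Theorem~\ref{thm:tri}. Nor do we know whether the constant $18$ in Corollary~\ref{cor:tri} can be replaced by $12+o(1)$, which would show that the sets of Lemma~\ref{lem:johnson} have an asymptotically optimal exponent.

\end{document}
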